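# The Brill–Noether theorem for stable sheaves of large discriminant on an algebraic surface

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper describes the Brill–Noether loci

$$W^k_m(\chi)=\{E\in M_m(\chi)\mid h^0(E)\ge k\}\tag{0.1}$$

on an arbitrary smooth complex projective surface $S$. Here $H$ is a polarization, $Q$ is a line bundle, and $M_m(\chi)$ is the moduli space of Gieseker stable sheaves of rank $r\ge1$, determinant $Q(rmH)$ and Euler characteristic $\chi$. We fix $r,Q,\chi$ and $k>\max(0,\chi)$ and let $m$ grow, so that the discriminant tends to infinity.

The classical counterpart of (0.1) is the variety of special line bundles

$$W^{k-1}_d(C)\subset \operatorname{Pic}^d(C),\qquad d=g-1+\chi,\tag{0.1'}$$

on a general curve of genus $g$ (see [A-C-G-H]). In both cases the expected codimension is

$$e=k(k-\chi).\tag{0.2}$$

We prove that **for $m\gg0$ the locus (0.1) is nonempty, irreducible, normal and Cohen–Macaulay of codimension $e$**. For $r\ge2$ its general member is a vector bundle (Theorem 4.2). The Petri condition holds outside a subset whose codimension tends to infinity (Theorem 4.1). There is no assumption on the canonical class, the irregularity or the Picard group, and $k$ may exceed the rank.

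Costa and Miró-Roig [C-M] asked whether such loci are nonempty of the expected dimension, and showed that this can fail if the invariants are unrestricted. The survey [C-H-N] records how little is known in general. There are results for the plane [G-H], [G-L-W], and for K3 surfaces with a minimal first Chern class [Y], [M]. Geiger and Kretschmer [G-K] treat open parts of the loci with $k\le r$ on regular surfaces whose canonical class is trivial or suitably negative, and larger $k$ on K3 surfaces with indecomposable $c_1$. On an arbitrary surface, Tyurin ([T], Theorem 4.1) obtained the expected dimension for $r=2$, $k=1$ and $c_2\gg0$, with $c_1$ fixed and subject to a numerical condition.

Our theorem answers the question for all surfaces, ranks and $k$ in the asymptotic range above. We give no effective bound for $m$. An example in section 4 shows that the bound must depend on $k$.

The proof uses O'Grady's induction along the boundary of the moduli space [O'G], Lazarsfeld's kernel bundles [L], and a simple form of Hirschowitz's method of specializing points to a curve [Hi]. With these we construct a sheaf all of whose subsheaves of small colength satisfy the Petri condition, and we show that any subvariety of bounded codimension contains one of those subsheaves.

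As applications we determine which twists of a general stable sheaf with large $c_2$ are globally generated, and we prove the Brill–Noether theorem in bounded codimension for the general curve in $|mH|$.

## 1. Petri sheaves

Replacing $H$ by a multiple and $Q$ by finitely many twists, we assume that $H$ is very ample. We write $E(m)$ for $E\otimes\mathcal O_S(mH)$. The colength of a subsheaf is the length of the quotient. The subscript $0$ on an Ext group denotes the trace-free part, and $E$ is *unobstructed* if $\operatorname{Ext}^2(E,E)_0=0$.

Let $E$ have finite colength in a vector bundle $A$. If $A$ is slope stable, so is $E$. If $A$ is unobstructed, so is $E$, by Serre duality and the inclusion

$$\operatorname{Hom}(E,E\otimes K_S)_0\subset\operatorname{Hom}(A,A\otimes K_S)_0.\tag{1.1}$$

For $m\gg0$ stability gives $H^2(E)=0$ for all $E\in M_m(\chi)$. On a small neighbourhood $U$ of $E$, the groups $H^0$ and $H^1$ are then the kernel and cokernel of a matrix-valued function

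$$f:U\to\operatorname{Hom}(H^0(E),H^1(E)),\qquad f(E)=0.\tag{1.2}$$

The differential of $f$ at $E$ is the cup product

$$\operatorname{Ext}^1(E,E)_0\to\operatorname{Hom}(H^0(E),H^1(E)).\tag{1.3}$$

The scheme $W^k_m(\chi)$ is locally the preimage under $f$ of the variety of matrices with kernel of dimension at least $k$. That variety, when nonempty, is irreducible, normal and Cohen–Macaulay of codimension $e$. It is singular exactly where the kernel is larger ([A-C-G-H], Ch. II). In particular, every component of $W^k_m(\chi)$ has codimension at most $e$.

**Definition 1.1.** A sheaf $E\in M_m(\chi)$ is a *Petri sheaf* if it is slope stable and unobstructed and (1.3) is surjective.

At a Petri sheaf both $M_m(\chi)$ and $f$ are smooth. Hence the Petri sheaves form an open set. On this set $W^k_m(\chi)$ is normal of pure codimension $e$, with singular locus $W^{k+1}_m(\chi)$.

We shall obtain Petri sheaves as extensions

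$$0\to G\xrightarrow{\ \iota\ }E\xrightarrow{\ \pi\ }F\to0,\tag{1.4}$$

where $F$ is supported on a curve.

**Definition 1.2.** The pair $(F,G)$ is *free* if

$$H^1(F)=H^0(G)=H^2(G)=\operatorname{Ext}^2(F,G)=0$$

and the map

$$\delta:\operatorname{Ext}^1(F,G)\to\operatorname{Hom}(H^0(F),H^1(G)),\tag{1.5}$$

which sends an extension to its connecting homomorphism, is surjective.

**Lemma 1.1.** *Let $(F,G)$ be free and let $E$ be the extension with class $\xi$. Then $H^0(E)=\ker\delta(\xi)$, $H^1(E)=\operatorname{coker}\delta(\xi)$, and (1.3) is surjective.*

**Proof.** The first two statements are the cohomology sequence of (1.4). They show that every map $H^0(E)\to H^1(E)$ is induced by a map $H^0(F)\to H^1(G)$. Write the latter as $\delta(\eta)$. The class $\iota\eta\pi\in\operatorname{Ext}^1(E,E)$ induces the given map, and its trace is $\operatorname{tr}(\pi\iota\eta)=0$. ∎

Suppose now that $G$ is torsion-free of rank $r$ and $F$ is a vector bundle of rank $r$ on a smooth curve $C\subset S$. Apply $\operatorname{Hom}(F,-)$ to $0\to G\to G(C)\to G(C)|_C\to0$. Since the equation of $C$ annihilates $F$, we get

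$$\operatorname{Ext}^1(F,G)=\operatorname{Hom}(F,G(C)|_C).\tag{1.6}$$

If $\varphi:F\to G(C)|_C$ is injective, the corresponding extension $E_\varphi$ is the preimage of $\varphi(F)$ in $G(C)$. It has finite colength in $G(C)$.

**Lemma 1.2.** *Suppose that $G$ is locally free at $p\in C$ and that $(F,\mathfrak m_p^jG)$ is free. Then $\delta$ is surjective already on the space of those $\varphi$ which vanish to order at least $j$ at $p$.*

**Proof.** The identification (1.6) is functorial in $G$. So the classes coming from $\operatorname{Ext}^1(F,\mathfrak m_p^jG)$ vanish to order at least $j$ at $p$. Moreover, $H^1(\mathfrak m_p^jG)\to H^1(G)$ is surjective. ∎

## 2. Subvarieties of bounded codimension

Let $M(n)$ be the moduli space of stable sheaves of rank $r$ with determinant $Q$ and $c_2=n$. Let $M^\mu(n)$ be its slope stable part. Twisting gives

$$M_m(\chi)\cong M(n),\qquad n=\tfrac12rH^2m^2+O(m).\tag{2.1}$$

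The expected dimension of $M(n)$ is

$$d(n)=2rn-(r-1)Q^2-(r^2-1)\chi(\mathcal O_S).$$

There is a constant $\beta$ with $\dim M(n)\le d(n)+\beta$ for all $n$ ([H-L], §4.5). We need two further known results.

**O'Grady's Theorem** ([O'G]; [H-L], Ch. 9). *For every $N$ there is $n_1$ such that for $n\ge n_1$:*

1) *$M(n)$ is an irreducible local complete intersection of dimension $d(n)$;*

2) *the sheaves which are obstructed or not slope stable form a subset of codimension greater than $N$;*

3) *if $r\ge2$ and $V\subset M^\mu(n)$ is closed and irreducible of codimension at most $N$, then the non-locally-free sheaves in $V$ form a nonempty subset of codimension at most $r-1$ in $V$.*

Statement 3) is usually given for the closure of $V$ in the projective moduli space. To get the form above, close up the preimage of $V$ in the Quot scheme parametrizing semistable sheaves. This closure meets the non-locally-free locus in codimension at most $r-1$. The sheaves that are not slope stable have codimension tending to infinity in that scheme ([H-L], §9.1), so they do not exhaust the intersection.

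For $r=1$ we have $M(n)=\operatorname{Hilb}^nS$, and 1), 2) follow from its smoothness and irreducibility.

**Irreducibility Theorem** ([E-L]; [H-L], Theorem 6.A.1). *If $A$ is a vector bundle of rank $r$, the scheme $\operatorname{Quot}(A,l)$ of its quotients of length $l$ is irreducible of dimension $l(r+1)$.*

Thus a general quotient is a sum of one-dimensional quotients at $l$ distinct points. It is given by $l$ general points of $\mathbb P(A)$.

**Theorem 2.1.** *For every $N$ there is a bounded family $\mathcal A$ of unobstructed slope stable vector bundles with the following property. Let $n\gg0$ and let $V\subset M^\mu(n)$ be closed and irreducible of codimension at most $N$. Then there is $A\in\mathcal A$, of rank $r$ and determinant $Q$, such that **every** subsheaf $E^+\subset A$ of finite colength with $c_2(E^+)=n-2N$ contains a member of $V$ as a subsheaf of colength $2N$.*

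**Proof.** Given $A$, put $l=n-2N-c_2(A)$. The points of $\operatorname{Quot}(A,l)$ whose kernel contains a member of $V$ with colength $2N$ form a closed set, because relative Quot schemes are proper. So it suffices to choose $A$ for which this set is dense.

Let $r=1$ and $A=Q$. Suppose the general subscheme in $V$ is supported at $s$ points. The fibres of the Hilbert–Chow morphism through such subschemes have dimension $n-s$. Hence $2n-N\le\dim V\le n+s$, so $n-s\le N$. It follows that the image of $V$ in the symmetric product has codimension at most $2N$.

Choose an irreducible $Y\subset S^n$ mapping onto this image, and project $Y$ to the first $i$ factors for $i=1,\dots,n$. For all but at most $2N$ values of $i$, the dimension of the projection increases by $2$. The variety $Y$ dominates the product of the corresponding factors. Thus $n-2N$ general points lie in a subscheme belonging to $V$, as required.

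For $r\ge2$ put $\lambda_0=\beta+N+1$. We descend in $n$ by means of the following lemma.

**Lemma 2.1.** *Let $n\ge n_1+\lambda_0$, and let $V\subset M^\mu(n)$ be closed and irreducible of codimension $\gamma\le N$. Then there are $1\le\lambda\le\lambda_0$ and a closed irreducible $V'\subset M^\mu(n-\lambda)$ of codimension $\gamma'\le\gamma$, with locally free general member, such that one of the following holds.*

a) *$\lambda=1$. For every $E'\in V'$ and every point $x$ where $E'$ is locally free, the kernel of every surjection $E'\to\mathbb C_x$ belongs to $V$.*

b) *$\lambda\le2(\gamma-\gamma')$. Every $E'\in V'$ has a subsheaf of colength $\lambda$ belonging to $V$.*

**Proof.** Take a component of codimension at most $r-1$ of the non-locally-free locus of $V$. On a dense open part of it the colength $\lambda$ of $E\subset E^{**}$ is constant and the double duals form a flat family. Let $V'$ be the closure of the set of these double duals.

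The fibres of $E\mapsto E^{**}$ lie in Quot schemes of dimension $\lambda(r+1)$. Put $\varepsilon=0$ if the general fibre has this dimension, and $\varepsilon=1$ otherwise. Then

$$\dim V'\ge d(n)-\gamma-(r-1)-\lambda(r+1)+\varepsilon=d(n-\lambda)-\gamma+(\lambda-1)(r-1)+\varepsilon .$$

Since $\dim V'\le d(n-\lambda)+\beta$, we get $\lambda\le\lambda_0$. Therefore $n-\lambda\ge n_1$, and

$$\gamma-\gamma'\ge(\lambda-1)(r-1)+\varepsilon.\tag{2.2}$$

Suppose $\lambda=1$ and $\varepsilon=0$. The surjections in a) form an irreducible family. The condition that the kernel belongs to $V$ is closed and holds on a dense subset of this family. This gives a).

In every other case (2.2) gives $\lambda\le2(\gamma-\gamma')$. The second condition in b) is closed by properness and holds on a dense subset of $V'$. ∎

We return to the theorem. Apply the lemma until $c_2$ lies in the interval $[n_1,n_1+\lambda_0)$, and number the resulting varieties backwards as $V_0,V_1,\dots,V_s=V$. A general $A\in V_0$ is an unobstructed slope stable bundle. All such bundles with $c_2$ in this interval form a bounded family $\mathcal A$.

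The steps of type b) have total length at most $2N$. So there are at least $l$ steps of type a). Construct a chain

$$A=E_0\supset E_1\supset\dots\supset E_s,\qquad E_i\in V_i .$$

At a step of type b), take any subsheaf supplied by the lemma. At a step of type a), we may use any point of $\mathbb P(A)$ lying outside the support of $A/E_{i-1}$. Choosing these points successively general, we can make the first $l$ of them define a point of any prescribed dense open subset of $\operatorname{Quot}(A,l)$. The corresponding kernel contains $E_s\in V$ with colength $2N$. This proves the density, and with it the theorem. ∎

## 3. Construction of free pairs

Theorem 2.1 lets us choose $E^+$ but gives no control over its subsheaf of colength $2N$. We therefore need pairs which stay free when we pass to subsheaves.

**Theorem 3.1.** *For every $c\ge1$ there are an integer $b$, a smooth curve $C\in|bH|$ and a vector bundle $F$ of rank $r$ on $C$, with $\chi(F)=2rc$, having the following property. Let $\mathcal A$ be a bounded family of vector bundles of rank $r$, and let $\chi_0\le0$. For $m\gg0$ and every $A\in\mathcal A$ there is a subsheaf $G\subset A(m-b)$ such that:*

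1) *$\chi(G)=\chi_0$, and $A(m-b)/G$ is a sum of sheaves $\mathbb C_x$ at distinct points outside $C$;*

2) *the pair $(F',G')$ is free for all subsheaves $F'\subset F$ and $G'\subset G$ of colength at most $c$;*

3) *the bundle $F^*\otimes G(C)|_C$ is globally generated.*

**Proof.** Fix a smooth curve $D\in|H|$ and a line bundle $L$ on $D$ with

$$\chi(L)=-1,\qquad H^0(L)=0.$$

A globally generated line bundle $B$ on a smooth curve in $S$ defines, as in [L], a vector bundle $P$ on $S$ by

$$0\to P^*\to H^0(B)\otimes\mathcal O_S\to B\to0.\tag{3.1}$$

We shall take $F=B^{\oplus r}$, with $B$ given by the first of three lemmas.

**Lemma 3.1.** *There are a smooth curve $C\in|bH|$, transverse to $D$, and a line bundle $B$ on $C$ with $\chi(B)=2c$, such that*

$$H^1(B(-Z))=0\quad\text{for all divisors } Z\ge0 \text{ of degree at most }c,\tag{3.2}$$

$$H^1(D,P(-c-1)\otimes L)=0.\tag{3.3}$$

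**Proof.** Condition (3.2) implies that $B$ is globally generated. It holds for a general $B$ of degree $g-1+2c$ on any smooth curve of genus $g$. Indeed, if it fails, then $K_C\otimes B^{-1}(Z)$ is effective of degree $g-1-c$ for some effective $Z$ of degree $c$. Such $B$ depend on at most $g-1$ parameters.

Put $L'=K_D\otimes L^{-1}(c+1)$. By Serre duality on $D$ and the restriction of (3.1) to $D$, condition (3.3) means that

$$H^0(B)\otimes H^0(L')\to H^0(C\cap D,\,B\otimes L')\tag{3.4}$$

is injective. Among pairs $(C,B)$ with $H^1(B)=0$ and $D\not\subset C$ this is an open condition. We check it on a reducible curve.

Choose $a$ with $aH^2>\deg L'$, and smooth curves $C_1,\dots,C_{2c}\in|aH|$ such that $D+\sum C_i$ has normal crossings. Let $B_i$ be the line bundle of a general effective divisor of degree $g(C_i)$ on $C_i$. Then $h^0(B_i)=1$, $h^1(B_i)=0$, and the section of $B_i$ does not vanish on $C_i\cap D$. The map (3.4) is injective for $(C_i,B_i)$, since a nonzero section of $L'$ cannot vanish at $aH^2$ points.

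On $C_0=\sum C_i$ take a line bundle $B_0$ with

$$B_0|_{C_i}=B_i(C_1+\dots+C_{i-1}).\tag{3.5}$$

The subsheaves of sections vanishing on $C_1,\dots,C_{i-1}$ filter $B_0$ with quotients $B_i$. Hence $H^1(B_0)=0$ and $\chi(B_0)=2c$. The map (3.4) is injective for $B_0$, because it is injective on the graded pieces.

Line bundles on a curve extend to every deformation of the curve. So $(C_0,B_0)$ deforms to a pair with $C\in|2caH|$ smooth and transverse to $D$. On this curve a general $B$ satisfies both conditions. ∎

**Lemma 3.2.** *For $m\gg0$ and every $A\in\mathcal A$, a general subsheaf $G\subset A(m)$ of finite colength with $\chi(G)=\chi_0$ satisfies*

$$H^0(G)=0,\qquad H^1(G\otimes P(-c-1))=0.\tag{3.6}$$

**Proof.** For $m\gg0$ the colength is $h^0(A(m))-\chi_0\ge h^0(A(m))$. Passing to the kernel of a general quotient $\mathbb C_x$ lowers $h^0$ by one as long as $h^0>0$. This gives the first equality.

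By the Irreducibility Theorem it suffices to prove the second for one $G$. Choose $j$ such that, for all $A\in\mathcal A$, we have $H^1(A(j)\otimes P(-c-1))=0$ and $R=L^{\oplus r}$ embeds in $A(j+1)|_D$. Starting with $G_j=A(j)$, we construct subsheaves $G_i\subset A(i)$ of finite colength, with embeddings $R\subset G_i(D)|_D$ and exact sequences

$$0\to G_i\to G_{i+1}\to R\to0.\tag{3.7}$$

Given $G_i$, let $G_{i+1}$ be the preimage of $R$ in $G_i(D)$. It has finite colength, since $R$ has rank $r$ on $D$. The kernel of $G_{i+1}|_D\to R$ is the torsion subsheaf, which splits off on the smooth curve $D$. Hence $R\subset R(D)\subset G_{i+1}(D)|_D$, and the construction continues.

By (3.3) and (3.7), $H^1(G_m\otimes P(-c-1))=0$ for all $m\ge j$. On the other hand,

$$\chi(G_m)=\chi(A(j))-r(m-j)\le\chi_0$$

for $m\gg0$, uniformly in $A$. Choose $G_m\subset G\subset A(m)$ with $\chi(G)=\chi_0$. The quotient $G/G_m$ has finite length, so the vanishing passes to $G$. ∎

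**Lemma 3.3.** *Let $G$ be any coherent sheaf satisfying (3.6) and*

$$H^2(G)=H^2(G\otimes P(-c-2))=0.\tag{3.8}$$

*Then, for any $s\ge1$, the pair $(F',G')$ is free for all $F'\subset B^{\oplus s}$ and $G'\subset G$ of colength at most $c$.*

**Proof.** The sheaf $G\otimes P(-c)$ is $0$-regular in the sense of Castelnuovo and Mumford. So it is globally generated, and $H^1(G\otimes P)=0$.

The quotient $G/G'$ is annihilated by an ideal $I=\prod\mathfrak m_x^{a_x}$ with $\sum a_x\le c$. As $H$ is very ample, $H^0(\mathcal O_S(c))$ surjects onto $\mathcal O_S(c)\otimes\mathcal O_S/I$. Thus $H^0(G\otimes P)$ surjects onto $(G/G')\otimes P$, and $H^1(G'\otimes P)=0$. Also $H^0(G')=H^2(G')=0$.

Applying $\operatorname{Hom}(-,G')$ to (3.1) gives

$$\operatorname{Ext}^1(B,G')\xrightarrow{\ \delta\ }\operatorname{Hom}(H^0(B),H^1(G'))\to H^1(G'\otimes P)\to\operatorname{Ext}^2(B,G')\to0 .$$

Hence $(B^{\oplus s},G')$ is free. The surjectivity of $\delta$ and the vanishing of $\operatorname{Ext}^2$ pass to $F'$ by restriction. Finally, $F'$ contains $B(-Z)^{\oplus s}$ for some effective $Z$ of degree at most $c$, so $H^1(F')=0$ by (3.2). ∎

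To finish the proof of Theorem 3.1, apply Lemma 3.2 with $m-b$ in place of $m$. A general $G$ satisfies 1). The groups in (3.8) do not change if $G$ is replaced by $A(m-b)$, so they vanish for $m\gg0$. Lemma 3.3 then gives 2). Statement 3) holds for $m\gg0$ because $G(C)|_C=A(m)|_C$. ∎

## 4. The asymptotic Brill–Noether theorem

**Theorem 4.1.** *Fix $\chi$ and $N$. For $m\gg0$ the complement of the set of Petri sheaves has codimension greater than $N$ in $M_m(\chi)$.*

**Proof.** By part 2) of O'Grady's Theorem, it suffices to find a Petri sheaf in every closed irreducible subset $V$ of codimension at most $N$ in the slope stable locus.

Let $\mathcal A$ be the family of Theorem 2.1, and let $A\in\mathcal A$ correspond to $V$ under (2.1). Fix $c\ge\max(1,2N)$ with $2rc\ge\chi+2N$, and apply Theorem 3.1 with $\chi_0=\chi+2N-2rc$. By statement 3) there is an injective $\varphi:F\to G(C)|_C$. Then

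$$E_\varphi\subset G(C)\subset A(m),\qquad\chi(E_\varphi)=\chi+2N .$$

By Theorem 2.1, some $E\subset E_\varphi$ of colength $2N$ belongs to $V$. Let $G'=E\cap G$ and let $F'$ be the image of $E$ in $F$. We obtain

$$0\to G'\to E\to F'\to0,\tag{4.1}$$

where the colengths of $F'$ and $G'$ add up to $2N$. So $(F',G')$ is free. By Lemma 1.1 and (1.1), $E$ is a Petri sheaf. The lower bounds on $m$ used here do not depend on $V$. ∎

**Theorem 4.2.** *Fix $\chi$ and $k>\max(0,\chi)$. For $m\gg0$ the scheme $W=W^k_m(\chi)$ is nonempty, irreducible, normal and Cohen–Macaulay, of codimension $k(k-\chi)$ in $M_m(\chi)$. Its singular locus coincides with $W^{k+1}_m(\chi)$ outside a subset whose codimension tends to infinity with $m$. If $r\ge2$, its general member is locally free.*

**Proof.** Every component of $W$ has codimension at most $e$. Theorem 4.1 with $N=e+1$ shows that every component contains Petri sheaves, and hence has codimension exactly $e$. A determinantal subscheme of the expected codimension in a Cohen–Macaulay scheme is Cohen–Macaulay. The non-Petri sheaves have codimension at least $2$ in $W$, so $W$ is normal by Serre's criterion. The statement about singularities follows from Theorem 4.1 and section 1.

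For the remaining statements take $C,F,G$ as in the proof of Theorem 4.1, with

$$N=e,\qquad c=2e+3r+k+|\chi|.$$

The curve $C$ and the bundle $F$ do not depend on $A$. For $0\le i\le2e$ let $T_i$ be the set of Petri sheaves in $W$ which admit a presentation (4.1) such that:

- $F'$ is any vector bundle of rank $r$ on $C$ with $\chi(F')=2rc-i$;
- $G'$ is any slope stable sheaf in $M_{m-b}(\chi-2rc+i)$;
- the pair $(F',G')$ is free.

The proof of Theorem 4.1 shows that every component of $W$ meets some $T_i$. Distinct components are disjoint, since $W$ is normal. So nonemptiness and irreducibility follow from the next two lemmas.

**Lemma 4.1.** *Each $T_i$ is irreducible or empty.*

**Proof.** The stack of vector bundles of fixed rank and degree on $C$ is irreducible. So is the stack of the sheaves $G'$ for $m\gg0$, by O'Grady's Theorem. The free pairs form an open substack of the product.

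Since $\operatorname{Hom}(F',G')=0$, the map $\delta$ is a surjection of vector bundles over this substack. By Lemma 1.1, the extensions with $h^0\ge k$ form the preimage of a bundle of irreducible determinantal varieties. This preimage is irreducible, and $T_i$ is the image of an open part of it. ∎

**Lemma 4.2.** *For $0\le i<2e$ some irreducible subset of $W$ meets both $T_i$ and $T_{i+1}$.*

**Proof.** Take $G$ corresponding to any $A\in\mathcal A$. Choose $F_1\subset F$ of colength $i$, and $G_1\subset G$ of colength $2e-1-i$ with $G/G_1$ supported outside $C$. Then $\chi(F_1)+\chi(G_1)=\chi+1$.

Fix $p\in C$ outside the support of $F/F_1$. By statement 3) of Theorem 3.1 there is $\varphi_0:F_1\to G_1(C)|_C$ which is invertible at $p$. Consider the affine space

$$\Lambda=\{\varphi\in\operatorname{Hom}(F_1,G_1(C)|_C)\mid\varphi(p)=\varphi_0(p)\}.$$

Let $\Delta\subset S$ be a smooth irreducible locally closed curve which meets $C$ exactly at $p$ and avoids the singularities of $G_1$. After shrinking $\Delta$, choose a family of quotients $y_t:G_1(C)\to\mathbb C_t$, $t\in\Delta$. For $\varphi\in\Lambda$ the sheaf $E_\varphi$ equals $G_1(C)$ along $\Delta$. So

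$$E_{\varphi,t}=E_\varphi\cap\ker y_t$$

is a flat family of sheaves in $M_m(\chi)$ over $\Lambda\times\Delta$. All its members have finite colength in $A(m)$.

For $t\ne p$, the sheaf $E_{\varphi,t}$ is an extension of $F_1$ by a subsheaf of colength one in $G_1$. For $t=p$, it is an extension of

$$F_2=\ker\bigl(y_p\circ\varphi_0:F_1\to\mathbb C_p\bigr)$$

by $G_1$, with class $\varphi|_{F_2}$. All these pairs are free. Thus the members of the family which lie in $W$ belong to $T_i$ when $t\neq p$, and to $T_{i+1}$ when $t=p$.

Let $Y\subset\Lambda\times\Delta$ be the preimage of $W$. Its components have codimension at most $e$. By Lemma 1.2 with $j=1$, the affine map

$$\Lambda\to\operatorname{Hom}(H^0(F_2),H^1(G_1))$$

is surjective. As $h^0(F_2)\ge k$, the intersection $Y\cap(\Lambda\times\{p\})$ is nonempty and has codimension $e+1$ in $\Lambda\times\Delta$. A component of $Y$ which meets $\Lambda\times\{p\}$ is therefore not contained in it. The image of such a component is the required subset. ∎

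The last assertion of the theorem is

**Lemma 4.3.** *If $r\ge2$, then $W$ contains a vector bundle.*

**Proof.** Let $G_1\subset G$ be a general subsheaf of colength $2e$. Fix $u\in\operatorname{Hom}(H^0(F),H^1(G_1))$ with kernel of dimension $k$.

By Lemma 1.2 with $j=2$ and Serre vanishing on $C$, the affine space $\delta^{-1}(u)$ surjects onto the space of $1$-jets of $\varphi$ at each point of $C$. A multiple zero of $\det\varphi$ at a given point is a condition of codimension $2$ on the $1$-jet. Hence $\det\varphi$ has only simple zeros for general $\varphi\in\delta^{-1}(u)$. The sheaf $E=E_\varphi$ lies in $W$, and at each of its singular points $x$ it is isomorphic to $\mathfrak m_x\oplus\mathcal O^{r-1}$.

In local coordinates $z_1,z_2$, the versal deformation of this module is the cokernel of

$$(z_1-a_1,\ z_2-a_2,\ t_1,\dots,t_{r-1}):\mathcal O\to\mathcal O^{r+1}.$$

It is locally free exactly when $t\ne0$. Since $A$ is unobstructed, the local-to-global sequence shows that $\operatorname{Ext}^1(E,E)_0\to H^0(\mathcal Ext^1(E,E))$ is surjective. So near $E$ the non-locally-free sheaves form a union of smooth subvarieties $\partial_x=\{t=0\}$ of codimension $r-1$, one for each singular point.

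For $\varphi'$ near $\varphi$, the sheaf $E_{\varphi'}$ lies in every $\partial_x$. The map $\varphi'\mapsto f(E_{\varphi'})$ is a submersion because $\delta$ is surjective. Hence $f$ is smooth on each $\partial_x$. It follows that $W\cap\partial_x$ has codimension $r-1>0$ in $W$. ∎

This completes the proof of Theorem 4.2. ∎

**Remarks.** 1) The bound for $m$ is uniform as $Q$ runs through a component of $\operatorname{Pic}S$. Indeed, tensoring by $\operatorname{Pic}^0S$ identifies the moduli spaces, and the family $\mathcal A\otimes\operatorname{Pic}^0S$ is still bounded. If only $c_1\in H^2(S,\mathbb Z)$ is fixed, every component of the Brill–Noether locus has codimension at most $e$, and every fibre of the determinant is irreducible of codimension $e$. So that locus is also irreducible of codimension $e$.

2) The bound for $m$ must depend on $k$. Let $S=\mathbb P^2$, $r=1$, $Q=\mathcal O$ and $\chi=0$, so that $n=\binom{m+2}2$. The subschemes lying on a curve of degree $m-a$ have codimension at most $a(m+1)+1$. They belong to $W^k_m(0)$ for $k=\binom{a+2}2$. For $a=\lceil2m^{1/3}\rceil$ and large $m$, this codimension is less than $k^2$.

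## 5. Applications

We begin with global generation. The bound $\chi\ge r+2$ is known from the plane [B-G-J] and from Hirzebruch surfaces [C-H]; for K3 surfaces see [C-N-Y]. For large $c_2$ it is the exact criterion on every surface.

**Theorem 5.1.** *There is $n_0$ such that for all $n\ge n_0$, all $m\ge0$ and general $E\in M(n)$, the sheaf $E(m)$ is globally generated if and only if $\chi(E(m))\ge r+2$.*

**Proof.** Fix a slope stable bundle $A$ of rank $r$ and determinant $Q$. Since $M(n)$ is irreducible, open conditions can be checked on subsheaves of $A$. If $m$ is bounded and $n\gg0$, then $\chi(E(m))<0$ and a general such subsheaf has $H^0(E(m))=0$. So we may assume that $m$ is large. Put $\chi=\chi(E(m))$.

Let $\chi\le r+1$. Imposing general points on $A(m)$ shows that $h^0(E(m))=\max(0,\chi)$ for general $E$. Suppose $E(m)$ is globally generated. It is not trivial, so $\chi=r+1$ and the kernel of $\mathcal O^{r+1}\to E(m)$ is a line bundle. Then $\operatorname{ch}_2(E(m))=-c_1(E(m))^2/2$, and Riemann–Roch gives $\chi<0$ for large $m$. This is a contradiction.

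Let $\chi=r+2$. Apply Theorem 3.1 with $c=2$ and $\chi_0=r+2-4r$. We claim that for general $\varphi$ every subsheaf $E'\subset E_\varphi$ of colength one has $H^1(E')=0$.

Such an $E'$ is an extension for a free pair $(F',G)$ or $(F,G')$, where $F'$ or $G'$ has colength one. Since $\chi(E')=r+1$, the extensions with $H^1\neq0$ have codimension $r+2$ in either case.

- The subsheaves $F'$ depend on $r$ parameters. For each of them, $\varphi\mapsto\delta(\varphi)|_{H^0(F')}$ is a linear surjection. So the bad $\varphi$ of this kind have codimension at least $2$.
- The subsheaves $G'$ depend on $r+1$ parameters, by statement 1) of Theorem 3.1. The spaces $\operatorname{Ext}^1(F,G')$ and $\operatorname{Ext}^1(F,G)$ have the same dimension, because $\chi(F,\mathbb C_x)=0$. The class $\varphi$ is the image of the class of $E'$. So the bad $\varphi$ of this kind have codimension at least $1$.

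This proves the claim. It follows that $E_\varphi$ is globally generated and $H^1(E_\varphi)=0$. Both properties pass to every sheaf between $E_\varphi$ and $A(m)$, which covers all $\chi\ge r+2$. Together they form an open condition. ∎

The method also works in rank zero. Much more precise results are known for curves on K3 surfaces [L] and for plane curves [L-V]. The following holds on any surface.

**Theorem 5.2.** *Fix $\chi$ and $N$. Let $m\gg0$, let $\Gamma\in|mH|$ be a general curve, of genus $g$, and put $d=g-1+\chi$. Then the line bundles with non-injective Petri map have codimension greater than $N$ in $\operatorname{Pic}^d(\Gamma)$. Consequently, for fixed $k>\max(0,\chi)$ and $m\gg0$, the variety $W^{k-1}_d(\Gamma)$ is irreducible and normal of dimension $g-k(k-\chi)$.*

**Proof.** Increase $N$ so that $N\ge1$ and $\chi+N\ge0$. Consider pairs $(\Gamma,\mathcal L)$, where $\Gamma\in|mH|$ and $\mathcal L$ is a line bundle on $\Gamma$ with $\chi(\mathcal L)=\chi+N$ and $H^1(\mathcal L)=0$. Call a pair *good* if the cup product

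$$H^1(I_Z)\to\operatorname{Hom}\bigl(H^0(\mathcal L),H^1(I_Z\otimes\mathcal L)\bigr)\tag{5.1}$$

is surjective for every ideal $I_Z\subset\mathcal O_\Gamma$ of colength $N$. This is an open condition, since all the groups involved commute with base change and the relative Hilbert scheme is proper.

**Lemma 5.1.** *For $m\gg0$ a good pair exists.*

**Proof.** Take $c\ge N$ with $2c\ge\chi+N$, and take $C,B$ from Lemma 3.1. Let $(D_i,L_i)$, $1\le i\le m-b$, be general deformations of $(D,L)$. Replace all but $2c-\chi-N$ of the $L_i$ by $L_i(x_i)$, with $x_i\in D_i$ general. We still have

$$H^0(L_i)=H^1(L_i\otimes P(-c-1))=0.$$

As in (3.5), choose a line bundle $G$ on $\sum D_i$ filtered by the $L_i$. It satisfies the hypotheses of Lemma 3.3, and $\chi(G)=\chi+N-2c$.

The space $\operatorname{Ext}^1(B,G)$ is a sum of lines, one for each point of $C\cap\sum D_i$. A general extension

$$0\to G\to\mathcal L\to B\to0$$

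is a line bundle on $\Gamma=C+\sum D_i$. It has $H^1(\mathcal L)=0$, because $(B,G)$ is free and $\chi(\mathcal L)\ge0$.

Let $E=I_Z\otimes\mathcal L$, let $G'=E\cap G$, and let $B'$ be the image of $E$ in $B$. We have $H^0(\mathcal L)\subset H^0(B)$. The map $H^1(G')\to H^1(E)$ is surjective, since $H^1(B')=0$. As $(B,G')$ is free, every map $H^0(\mathcal L)\to H^1(E)$ is induced by an extension of $B$ by $G'$. Such an extension is annihilated by the equation of $\Gamma$. Pulling it back to $\mathcal L$ and pushing it out to $E$ gives the required class in $\operatorname{Ext}^1_\Gamma(\mathcal L,E)=H^1(I_Z)$. ∎

By openness, a general smooth $\Gamma$ carries a good $\mathcal L$. For every effective divisor $Z$ of degree $N$, condition (5.1) implies that

$$H^1(\mathcal O_\Gamma)\to\operatorname{Hom}\bigl(H^0(\mathcal L(-Z)),H^1(\mathcal L(-Z))\bigr)$$

is surjective. This map is dual to the Petri map of $\mathcal L(-Z)$.

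By Poincaré's formula, the bundles $\mathcal L(-Z)$ form a subvariety of class $\theta^{g-N}/(g-N)!$. Since $\theta$ is ample, this subvariety meets every nonempty closed subset of codimension at most $N$. This proves the first statement.

The dimension and normality of $W^{k-1}_d(\Gamma)$ follow as in Theorem 4.2. This variety is nonempty and connected by the theorems of Kempf, Kleiman–Laksov and Fulton–Lazarsfeld ([A-C-G-H], Ch. V). Being normal, it is irreducible. ∎
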